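# Cyclic proofs are equivalent to explicit induction and coinduction, without arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berardi and Tatsuta proved that intuitionistic cyclic proofs and Martin-Löf's induction rules are equivalent in the presence of Heyting arithmetic and stage-number predicates. We prove an equivalence that needs no arithmetic. In intuitionistic first-order logic with strictly positive inductive and coinductive definitions, cyclic proofs and explicit (co)induction prove the same sequents, over every signature and every theory. The same holds classically for all positive definitions. We also strengthen the Berardi–Tatsuta theorem in its original language.

## 1. Introduction

### Previous results

Brotherston and Simpson [6] conjectured that cyclic proofs and explicit induction are equivalent for first-order logic with Martin-Löf's productions. Berardi and Tatsuta refuted this with the 2-Hydra statement [4]. They also proved the equivalence when both systems contain arithmetic and stage-number predicates, classically [2] and intuitionistically [3]. The intuitionistic systems are called CLJID^ω and LJID.

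The strongest related results that I know are the following.

- Cyclic arithmetic is equivalent to Peano arithmetic (Simpson [14]). Das [8] obtained bounds on logical complexity. Leigh and Wehr [12] gave direct translations for Heyting and Peano arithmetic.
- Over Peano arithmetic, the cyclic and explicit systems have the same arithmetical theorems for iterated inductive definitions (Das and Melgaard [9]). The same holds for μPA, which allows arbitrarily nested positive fixed points (Curzi and Melgaard [7]).
- Sprenger and Dam [15] proved an equivalence for the first-order μ-calculus with ordinal variables and ordinal induction.
- Grotenhuis and Otten [10] translate abstract cyclic proofs into intuitionistic many-sorted logic with a primitive transitive well-founded relation on each trace sort.

In all these results, the target system is supplied with numbers, ordinals, or another well-founded order with which to measure traces.

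### New results

Let FP(T) be intuitionistic first-order logic with strictly positive least and greatest fixed points, their usual induction and coinduction axioms, and a set T of further axioms. This is essentially the logic IFP of Berger and Tsuiki [5]. Let CFP(T) be the cyclic system in the same language. Both are defined in §2.

**Theorem A.** *For every signature and every set T of sentences, CFP(T) and FP(T) prove the same sequents.*

The theory T may be empty. The translation adds no sorts, function symbols or nonlogical axioms, and does not assume that the domain is infinite.

**Corollary.**

1. *For every set of productions and every T, each theorem of CLJID^ω + T has an intuitionistic proof from T by explicit induction and coinduction, using finitely many auxiliary strictly positive definitions.*
2. *In classical first-order logic with positive fixed points, cyclic proofs and explicit (co)induction are equivalent over every theory. In particular, cyclic and explicit μPA agree on all formulas, including non-arithmetical ones.*

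By the 2-Hydra counterexample, the auxiliary definitions in (1) cannot be omitted in general. The next theorem gives a sufficient condition for omitting them.

Let 𝓡 be a set of inductive predicates, closed under passing from the conclusion of a production to its inductive premises. Call 𝓡 *ranked* if there are formulas O, < and Pⁿ(x̄), for P ∈ 𝓡, such that LJID + T proves the following.

- The relation < is a strict linear order on O, with trichotomy and with well-founded induction for all formulas.
- P(x̄) ↔ ∃n∈O. Pⁿ(x̄).
- If n ∈ O and Pⁿ(x̄), then P(x̄) is the conclusion of a production instance whose ordinary premises hold, and each of whose inductive premises Q(t̄) satisfies Qᵐ(t̄) for some m < n in O.

**Theorem B.** *Let 𝓡 be ranked, and let Π be a proof in CLJID^ω + T. Call an inductive atom unranked if its predicate is outside 𝓡. Suppose that, for each inference and each of its premises, every unranked atom of the conclusion has at most one trace link to unranked atoms of that premise. Then the conclusion of Π is provable in LJID + T, with the same signature and productions.*

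When all predicates are ranked, the condition on Π is empty. This case contains the main theorem of [3], and can also be deduced from [10]. The new point is that ranks are needed only for predicates whose traces split, and for the predicates on which those depend.

### Method

Section 3 shows that explicit induction handles cyclic arguments in which traces are never copied. Section 4 shows that a winning position in a definable parity game remains winning when boundedly many copies of it are played together. This lets us treat an entire antecedent as a single object that is never copied.

The division into these two steps is inspired by the work of Kozen [11] and Walukiewicz [17] on the modal μ-calculus. The graph decomposition in §3 is the one behind the induction orders of [15]. The case distinction on order types in §7 follows Ben-Amram [1].

## 2. The systems

Fix a first-order signature with equality. Formulas are built using ⊥, ∧, ∨, →, ∀, ∃ from ordinary atoms and *fixed-point atoms*. A fixed-point atom is X(t̄), with X a predicate variable, or Bᵢ(t̄), where

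$$B=\sigma X_1\dots X_m.\,(\lambda\bar x_1.A_1,\dots,\lambda \bar x_m.A_m),\qquad \sigma\in\{\mu,\nu\},$$

is a *block* with *bodies* Aᵢ. Blocks may be nested and may have individual parameters. Strict positivity means that the antecedent of an implication never contains a free predicate variable. Formulas in sequents have no free predicate variables.

Write Ψ(G) for the bodies of B with a tuple G of formulas substituted for X₁,…,Xₘ. The *unfolding* of Bᵢ(t̄) is Ψ(B)ᵢ(t̄).

**The explicit system FP(T)** is intuitionistic logic with equality, the axioms T, and the following axioms for all B and G:

$$\begin{array}{lll}
\sigma=\mu: & \Psi(B)\subseteq B, & \Psi(G)\subseteq G\to B\subseteq G,\\
\sigma=\nu: & B\subseteq\Psi(B), & G\subseteq\Psi(G)\to G\subseteq B.
\end{array}$$

By the usual induction on formulas, strictly positive operators are provably monotone. Hence B = Ψ(B) is provable.

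**The cyclic system CFP(T)** has sequents Γ ⊢ A, with Γ a finite set. Its initial sequents are Γ,A ⊢ A, Γ,⊥ ⊢ A, Γ ⊢ t=t, and Γ ⊢ A for A ∈ T. Its rules are:

- the logical rules of LJ, with cut, weakening and substitution;
- from Γ[u/x,t/y] ⊢ A[u/x,t/y], infer Γ[t/x,u/y], t=u ⊢ A[t/x,u/y];
- unfolding of a fixed-point atom on either side.

Formulas in a conclusion are *linked* to formulas on the same side of a premise. A context formula is linked to its copy, modulo substitution or replacement of equals. A principal formula is linked to its auxiliary formulas on that side. A left principal formula may also remain in the context. Links can therefore split, and they can merge because antecedents are sets.

A *trace* is an infinite chain of links. It *progresses* if it passes through infinitely many unfoldings and the smallest block unfolded infinitely often is a μ-block on the left or a ν-block on the right. Here blocks are compared and measured ignoring their terms. Observation (2) in §5 shows that the smallest block is well defined.

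A *cyclic proof* is a finite graph of inferences in which every infinite path has a progressing trace along some tail.

## 3. Cyclic arguments without copying

A *sort* will mean a finite disjoint union of finite powers of the domain. This is only notation. A subset of a sort is a finite family of formulas, and a quantifier over a sort is a finite conjunction or disjunction of ordinary quantifiers.

A *set* is a subset of a sort defined without parameters. Inclusions between sets mean inclusions provable in FP(T). Reasoning about graphs and infinite paths takes place in the metatheory.

An *operator* on a sort U is a subset F(X₀,…,X_d) of U, defined strictly positively in variables X_p ⊆ U. The indices p are *priorities*. Put

$$\mathrm{Win}(F)=\sigma_dX_d\cdots\sigma_0X_0.\,F(X_0,\dots,X_d),$$

where σ_p is μ for odd p and ν for even p. For W = Win(F), let

$$F^{p,Z}=F(X_0,\dots,X_{p-1},Z,W,\dots,W).$$

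Unfolding the outer fixed points one at a time gives

$$W=F(W,\dots,W),\qquad W=\sigma_pZ.\,\mathrm{Win}(F^{p,Z}).\tag{1}$$

A *scheme* consists of:

- operators Fᵢ on sorts Uᵢ, for *slots* i = 0,…,n, with Wᵢ = Win(Fᵢ);
- a finite directed multigraph, with a set R_q ⊆ U₀×⋯×Uₙ at each vertex q;
- for each edge e and slot i, a label ℓᵢ(e), which is a priority of Fᵢ, or "−" (idle), or "∗" (restart).

Slot 0 is the *right slot*, and the others are *left slots*. Write q ⊩ (Yᵢ)ᵢ if FP(T) proves

$$R_q(x_0,\dots,x_n)\wedge\bigwedge_{i\ge1}x_i\in Y_i\ \to\ x_0\in Y_0.$$

A family of sets X_{i,p} is *admissible* if X_{i,p} ⊆ Wᵢ for i ≥ 1 and X_{0,p} ⊇ W₀. Extend such a family by

$$X_{i,-}=F_i(X_{i,0},X_{i,1},\dots),\qquad X_{i,*}=W_i.$$

By (1), these sets obey the same bounds.

Call an infinite label sequence *odd* if it contains infinitely many priorities and the greatest one occurring infinitely often is odd. Define *even* likewise.

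**Lemma 1 (composition).** *Suppose a scheme satisfies the following conditions.*

**(L)** *For every admissible family and every vertex q: if q′ ⊩ (X_{i,ℓᵢ(e)})ᵢ for all edges e: q → q′, then q ⊩ (X_{i,−})ᵢ.*

**(G)** *On every infinite path, some slot has only finitely many labels ∗, and its label sequence is odd if it is a left slot and even if it is the right slot.*

*Then q ⊩ (Wᵢ)ᵢ for every q.*

*Proof.* We use induction on the number of edges, for all schemes at once.

Suppose an edge e: q → q′ lies on no cycle. The part of the graph reachable from q′ has fewer edges, so q′ ⊩ (Wᵢ)ᵢ. By the admissibility bounds, the hypothesis for e in (L) always holds. We can therefore delete e and apply the induction hypothesis.

Otherwise the graph is a disjoint union of strongly connected components, and we may assume there is just one. If it has no edges, use (L) with X_{i,p} = Wᵢ.

If it has edges, apply (G) to a path that uses every edge infinitely often. We obtain a slot i and a priority p such that some edge has ℓᵢ = p, and no edge has ℓᵢ = ∗ or ℓᵢ > p.

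If i ≥ 1, then p is odd. Let G be the set of xᵢ ∈ Wᵢ such that, for all q and all values of the other coordinates,

$$R_q(\bar x)\wedge\bigwedge_{j\ge1,\ j\ne i}x_j\in W_j\ \to\ x_0\in W_0.$$

If i = 0, then p is even. Let

$$G=W_0\cup\Big\{x_0:\bigvee_q\exists x_1\dots x_n\,\big(R_q(\bar x)\wedge\bigwedge_{j\ge1}x_j\in W_j\big)\Big\}.$$

Form a new scheme by deleting the edges with ℓᵢ = p and replacing Fᵢ with Fᵢ^{p,G}. Put W′ = Win(Fᵢ^{p,G}). By (1) and monotonicity, W′ ⊆ Wᵢ if i ≥ 1, and W′ ⊇ W₀ if i = 0.

The new scheme inherits (G). To check (L), extend an admissible family for it by setting X_{i,p} = G and X_{i,r} = Wᵢ for r > p. The result is admissible for the old scheme and gives the same X_{i,−}. The hypotheses for the remaining edges are unchanged, since none has ℓᵢ = ∗. The hypotheses for the deleted edges hold by the definition of G and the bounds on the other slots. So the old (L) gives the new (L).

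By induction, the desired conclusion holds at every q with W′ in place of Wᵢ. If i ≥ 1, this gives W′ ⊆ G, so (1) and the induction axiom give Wᵢ ⊆ G. If i = 0, it gives G ⊆ W′, so (1) and the coinduction axiom give G ⊆ W₀. In either case this is the conclusion. ∎

We shall also use the following observation.

**Ageing.** Order finitely many slots by age. At each step, move the slots labelled ∗ to the young end, keeping the order of the others. Suppose an object always passes from its slot to the same or an older slot, which is not labelled ∗ at that step. Then it eventually stays in one slot, and that slot is never restarted again. Indeed, the number of slots older than the object's slot never increases, and it decreases whenever the object changes slot.

## 4. Winning positions can be copied

An *arena* 𝒜 has a sort U of positions, a sort V of choices, and definable relations C ⊆ U×V and D₀,…,D_d ⊆ V×U. Its operator is

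$$F_{\mathcal A}(\bar X)=\Big\{x:\exists c\,\Big(C(x,c)\wedge\bigwedge_p\forall y\,(D_p(c,y)\to y\in X_p)\Big)\Big\}.$$

Write Win(𝒜) for Win(F_𝒜). Informally, we pick c and an opponent picks y. We allow arenas with no priorities and hence no relations D_p.

Fix a number K ≥ 1 of *pebbles* and an upper bound on priorities. A *pattern* is a set α of links (i,ℓ,j), where 1 ≤ i,j ≤ K and ℓ is a priority or "−". A trace in a word α₀α₁⋯ is a sequence of links (j_t,ℓ_t,j_{t+1}) ∈ α_t, for all t from some point on.

A nondeterministic Büchi automaton can guess a trace with an odd label sequence. Hence the words with no odd trace form an ω-regular language. Every ω-regular language is recognised by a deterministic parity automaton [13, 16].

Fix such an automaton with all states reachable. Let s₀ be its initial state, δ(s,α) its transitions, and Ω(s,α) their priorities. It accepts exactly when its priority sequence is even. Membership in the language is independent of finite prefixes, so the automaton recognises the same language from every state.

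A *configuration* is a pair (s,x̄), where s is a state and x̄ ∈ U^I for some I ⊆ {1,…,K}. Consider a pattern α with sources in I and with priorities among those of 𝒜. Let J be its set of targets. For ȳ ∈ U^J, define Step_α(x̄,c̄,ȳ) to be the conjunction of

- y_j = xᵢ, for each (i,−,j) ∈ α;
- D_p(cᵢ,y_j), for each (i,p,j) ∈ α.

Configurations form a sort. Define the operator Peb_𝒜 by declaring (s,x̄) ∈ Peb_𝒜(Ȳ) if

$$\exists\bar c\,\Big[\bigwedge_{i\in I}C(x_i,c_i)\wedge\bigwedge_\alpha\forall\bar y\,\big(\mathrm{Step}_\alpha(\bar x,\bar c,\bar y)\to(\delta(s,\alpha),\bar y)\in Y_{\Omega(s,\alpha)}\big)\Big].$$

Here α ranges over the finitely many patterns just described. Let S(𝒜) be the set of x such that (s₀,{j↦x}) ∈ Win(Peb_𝒜) for every pebble j.

**Lemma 2 (copying).** *For every arena 𝒜, we have Win(𝒜) ⊆ S(𝒜).*

*Proof.* We use induction on the number of priorities, keeping the automaton fixed.

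Suppose there are none. Apply Lemma 1 with right operator Peb_𝒜 and no left slots. The vertices are the pairs (s,I), and R_{(s,I)} consists of the configurations (s,x̄) with x̄ ∈ Win(𝒜)^I. Each pattern gives an edge, labelled by Ω. Condition (L) holds because winning positions have legal choices and all links are idle. Condition (G) holds because no trace is odd. This proves the base case.

The same argument, restricted to I = ∅, shows that **empty configurations are winning for every arena**.

Now let d be the greatest priority of 𝒜. For a set Z, obtain the arena 𝒜^Z by removing D_d and replacing C with

$$C(x,c)\wedge\forall y\,(D_d(c,y)\to y\in Z).$$

Thus Win(𝒜) = σ_d Z. Win(𝒜^Z).

**Claim.** *Put ℬ = 𝒜^Z. Let 𝒞 = ℬ if d is even, and 𝒞 = 𝒜 if d is odd. If Z ⊆ S(𝒞), then S(ℬ) ⊆ S(𝒜).*

The claim completes the induction, since Win(ℬ) ⊆ S(ℬ) by the induction hypothesis.

- If d is even, take Z = Win(𝒜). Then Z = Win(ℬ) ⊆ S(ℬ), and the claim gives Z ⊆ S(𝒜).
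- If d is odd, take Z = S(𝒜). The claim gives Win(𝒜^Z) ⊆ Z, and the induction axiom gives Win(𝒜) ⊆ Z.

To prove the claim, we divide the pebbles into groups that play separate games.

*The scheme.* The right slot has operator Peb_𝒜. There is one *initial* left slot with operator Peb_ℬ, and there are K *ordinary* left slots with operator Peb_𝒞.

A vertex records a set I of pebbles, an assignment of them to left slots, an automaton state for every slot, and an age order on the ordinary slots. Its relation R says that all configurations have the recorded states, that the right configuration has pebbles x̄ ∈ U^I, and that each left configuration carries the restriction of x̄ to its assigned pebbles.

There is one edge for each pattern α for 𝒜 with sources in I. Call a link *external* if its label is d and its source is in a slot that plays ℬ. Call the other links *internal*. Assign each target j by the first applicable rule:

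1. If j has an internal link from an ordinary slot, put j in the oldest such slot.
2. If j has an external link, call j *new*.
3. Otherwise all links to j are internal and come from the initial slot. Put j there.

Give each new pebble its own ordinary slot, unused by rule 1. This is possible because there are at most K targets. Label these slots ∗, give them state s₀, and make them youngest.

Every other left slot l plays the pattern α_l consisting of the internal links whose source and target are both assigned to l. The targets of α_l are exactly the pebbles now assigned to l. If l had state s_l, its label is Ω(s_l,α_l) and its next state is δ(s_l,α_l). The right slot plays α in the same way.

*Condition (L).* Suppose each left configuration lies in X_{l,−}. Combine the witnessing choices into one tuple c̄. These choices are legal in 𝒜. Let α and ȳ satisfy Step_α(x̄,c̄,ȳ).

A left slot that is not restarted satisfies Step_{α_l}, so its next configuration lies in the set prescribed by its label. A new pebble j has a d-link from a choice legal in ℬ. Hence y_j ∈ Z ⊆ S(𝒞), and the configuration in its restarted slot is winning.

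The hypothesis for this edge now puts the next right configuration in X_{0,Ω(s,α)}. Thus c̄ witnesses that the present right configuration lies in X_{0,−}.

*Condition (G).* If the patterns on an infinite path contain no odd trace, the right label sequence is even.

Otherwise take an odd trace. It eventually uses only internal links. For even d, this is because it contains d only finitely often. For odd d, an external link leads to an ordinary slot, after which all its links are internal and stay in ordinary slots.

The trace therefore either remains in the initial slot, or eventually remains among the ordinary slots. In the latter case, rule 1 and ageing show that it settles in a single slot that is never restarted again. In both cases, a tail of it is an odd trace in the patterns played by one left slot. That slot's automaton rejects, so its label sequence is odd.

Finally, apply Lemma 1 at a vertex with all states s₀ and one pebble, placed in the initial slot. The other left configurations are empty and hence winning. This gives S(ℬ) ⊆ S(𝒜). ∎

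## 5. Formulas as positions

We now verify that the usual game semantics of fixed-point formulas is provably correct in FP(T). Fix a finite set 𝓔 of formulas, with bound variables renamed apart.

A *node* is a subformula occurrence in a member of 𝓔, possibly inside a block, but not inside the antecedent of an implication. The *children* of a compound node are its immediate subformulas, omitting the antecedent of an implication. The child of Xᵢ(t̄) or Bᵢ(t̄) is the i-th body of the block B concerned. Call the latter step a *B-step*.

For a node or block a, let a° be its closure, obtained by successively replacing its free predicate variables with the fixed points they denote.

> **(2)** On an infinite path of nodes, one of the blocks having infinitely many steps encloses all the others. Its closure is strictly smaller than each of theirs.

To see this, let B′ have infinitely many steps, and suppose another such block is not inside B′. Then the path leaves the bodies of B′ infinitely often. It can do so only at predicate variables free in B′. Hence some enclosing block B″ has infinitely many steps and binds one of these variables. Its closure is a proper part of the closure of B′. Iterating proves (2).

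The *shape* of a formula or block is obtained by replacing each maximal term occurrence that contains no bound variable with a new variable, in left-to-right order. We identify shapes up to renaming of bound variables. Substitution and the equality rule preserve shapes.

If A has shape S and A = S(t̄), put ⟨A⟩ = (S,t̄). The finitely many shapes of the formulas a° determine a sort U of such positions. These shapes are closed under passing to children and to unfoldings.

Give distinct positive priorities p(B) to the block shapes that occur: odd for μ, even for ν, and greater for smaller blocks. Define an arena 𝓕 on U as follows. A choice records the position, together with a side for ∨ or a witness for ∃. At an ordinary atom or ⊥, a choice is legal only if the formula holds, and it has no successors. The other successors are:

| Formula | Successors | Priority |
|---|---|---|
| A ∧ A′ or ∀x A | both conjuncts, or all instances | 0 |
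| A ∨ A′ or ∃x A | the chosen disjunct or instance | 0 |
| A → A′ | ⟨A′⟩, provided A holds | 0 |
| Bᵢ(t̄) | the position of its unfolding | p(B) |

Put W = Win(𝓕).

**Lemma 3.** *For every A ∈ 𝓔, FP(T) proves A ↔ ⟨A⟩ ∈ W.*

*Proof.* First use the same table to define an arena 𝒩 with positions (a,z̄), where a is a node and z̄ gives values to the individual variables in scope at a. A B-step retains the variables in scope at B and assigns t̄ to the arguments of the body. Give distinct positive priorities to block occurrences, with the correct parities and with enclosing blocks higher.

We show that Win(𝒩) equals E = {(a,z̄) : a°(z̄)}. We use induction on the number of blocks, allowing any formula without free predicate variables to be treated as an ordinary atom. With no blocks, the statement follows from (1) by induction on subformulas.

Otherwise let B have the greatest priority d. It has no free predicate variables. Put Θ(Z) = Win(𝒩^Z), and let Z_B be the components of Z at the bodies of B. The arena 𝒩^Z has the same operator as the arena obtained by detaching those bodies and treating the atoms of B as ordinary atoms interpreted by Z_B.

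By the induction hypothesis, Θ(Z) at a is a° with Z_B in place of B. In particular, Θ(Z) depends only on Z_B, and

$$\Theta(Z)_B=\Psi(Z_B),\qquad E_B=B,\qquad\Theta(E)=E.$$

Suppose B is a μ-block. Then M = Win(𝒩) is the least fixed point of Θ, so M ⊆ E. Also Ψ(M_B) = M_B, so B ⊆ M_B. Hence E = Θ(E) ⊆ Θ(M) = M. For a ν-block, reverse the inclusions.

To pass from 𝒩 to 𝓕, apply Lemma 1 twice, with one arena on the left and the other on the right. The graph is the graph of nodes, and R_a pairs (a,z̄) with ⟨a°(z̄)⟩. Each edge carries its two priorities. Condition (L) holds because both arenas use the same table. By (2), the two label sequences on an infinite path are both odd or both even, which gives (G).

Thus a° ↔ ⟨a°⟩ ∈ W. Take a to be the root node A. ∎

## 6. Proof of Theorem A

### From cyclic proofs to explicit proofs

Let Π be a cyclic proof, with sequent Γ_v ⊢ A_v at vertex v. Apply §5 to the set of all formulas in its sequents. Choose K greater than the size of every antecedent.

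Obtain an arena 𝓛 from 𝓕 by two changes.

- Allow a choice only if all its successors lie in W.
- Add a position ⊤ with one choice, whose successors, at priority 0, are all the elements of W.

We have W ⊆ Win(𝓛). This is Lemma 1 with 𝓕 on the left, 𝓛 on the right, one vertex whose relation is equality on U, and a loop labelled (p,p) for each p. Condition (L) uses the admissibility bound X_{1,p} ⊆ W. By (1), ⊤ ∈ Win(𝓛). Lemma 2 then gives

$$\top\in S(\mathcal L).\tag{3}$$

Enumerate each antecedent. Let [Γ] be the tuple with one pebble on ⊤ and one on ⟨A⟩ for each A ∈ Γ.

*The scheme.* There is one left slot, with operator Peb_𝓛. The right operator is F_𝓕. The vertices are the pairs (v,s), with s an automaton state. Put

$$R_{(v,s)}(x_0,x_1)\ :\Longleftrightarrow\ \exists\bar z\,\Big(\bigwedge\Gamma_v\ \wedge\ x_1=(s,[\Gamma_v])\ \wedge\ x_0=\langle A_v\rangle\Big),$$

where z̄ lists the free variables of the sequent.

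Label the links of Π by "−" for context formulas, 0 for logical rules, and p(B) for unfoldings. Each premise v′ of v determines a pattern α consisting of:

- the left links of the inference to that premise;
- an idle link from ⊤ to ⊤;
- a link of priority 0 from ⊤ to each formula of Γ_{v′} that has no other incoming link.

Add an edge from (v,s) to (v′,δ(s,α)), with left label Ω(s,α). Its right label is that of the link between the succedents, or ∗ if there is none. The label ∗ occurs exactly at the first premises of cut and →L.

*Condition (G).* Every infinite path has a progressing trace. If that trace is on the left, it is an odd trace in the patterns, so the left label sequence is odd. If it is on the right, the right labels eventually avoid ∗ and form an even sequence.

*Condition (L).* Reason in FP(T). Assume Γ_v, and let c̄ witness (s,[Γ_v]) ∈ X_{1,−}. We must show ⟨A_v⟩ ∈ X_{0,−}.

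Call a premise *available*, for given values of its variables, if its antecedent holds and Step_α([Γ_v],c̄,[Γ_{v′}]) holds. By Lemma 3, the conditions on links from ⊤ follow from the truth of the antecedent. For an available premise, the edge hypothesis gives ⟨A_{v′}⟩ ∈ X_{0,ℓ}, where ℓ is the right label. We check each rule.

- *Initial sequents.* The formula A_v holds, so ⟨A_v⟩ ∈ W ⊆ X_{0,−}.
- *Weakening, substitution and equality.* Use the same values, or those given by the substitution. Linked formulas have equal positions, so the premise is available. Its right label is "−".
- *∧L, ∀L and left unfolding.* The auxiliary formulas hold and are successors of the principal formula's choice. Again the premise is available, with right label "−".
- *∨L and ∃L.* The choice at the principal formula selects a disjunct or a witness. The resulting position lies in W by the definition of 𝓛, so the auxiliary formula holds by Lemma 3. The corresponding premise is available, with right label "−".
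- *Cut on A, and →L on A → A′.* The first premise is available and has right label ∗. Hence ⟨A⟩ ∈ W, and A holds. This makes the second premise available, with right label "−".
- *Right rules.* Every premise is available. For ∀R this holds for all values of the eigenvariable, and for →R it holds on assuming the antecedent of the implication. The edge hypotheses then give the clause of the table for ⟨A_v⟩ ∈ X_{0,−}.

So Lemma 1 applies. Let Γ ⊢ A be the endsequent, and assume Γ. By Lemma 3, the positions of its members lie in W. Starting from (3), use (1) to play one pattern that keeps ⊤ and produces these positions from it. This gives (s,[Γ]) ∈ Win(Peb_𝓛) for a fixed state s. Lemma 1 yields ⟨A⟩ ∈ W, and Lemma 3 yields A.

### From explicit proofs to cyclic proofs

This direction is the standard functoriality argument. The axioms Ψ(B) ⊆ B for μ and B ⊆ Ψ(B) for ν follow by unfolding.

For induction, let H be the formula Ψ(G) ⊆ G. For a node a in the bodies of B, let a[B] and a[G] be its closures with B and G, respectively, in place of the variables bound by B. Consider the finitely many sequents

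$$H,\ a[B]\vdash a[G].$$

Ordinary atoms and ⊥ give initial sequents. At a connective, a quantifier or an atom of an inner block, apply the left and right rules, with weakening and substitution, to reach the sequents of the children.

At Xᵢ(t̄), the goal is H, Bᵢ(t̄) ⊢ Gᵢ(t̄). Unfold on the left and cut on Ψ(G)ᵢ(t̄). The first premise is an instance of the sequent for the i-th body, and the second follows from H. The same step derives H ⊢ B ⊆ G.

Every infinite path follows a path of nodes, and a left trace follows it. If there are infinitely many B-steps, that trace progresses by (2). Otherwise a right trace also follows a tail. By (2), the smallest recurring blocks on the two sides are both μ-blocks or both ν-blocks, so one of the two traces progresses.

For coinduction, let H be G ⊆ Ψ(G) and use the sequents H, a[G] ⊢ a[B]. At Xᵢ(t̄), cut on Ψ(G)ᵢ(t̄) and unfold on the right. The trace argument is symmetric. This proves Theorem A. ∎

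### Proof of the Corollary

(1) Interpret the inductive predicates by one μ-block. The body for P is the disjunction, over its productions, of ∃ȳ(x̄ = t̄ ∧ premises). Express negation and empty succedents using ⊥. The introduction rules are derivable. The case rule is a left unfolding followed by left logical rules, so progressing traces remain progressing. Apply Theorem A.

(2) Use the usual one-sided calculus for formulas in negation normal form, in which progressing traces are ν-traces. In negation normal form, positive definitions are strictly positive. Let A^⊥ be the De Morgan dual of A, which exchanges μ and ν.

Add to T the universal closures of all formulas A ∨ A^⊥ and ¬(A ∧ A^⊥). These are theorems of the classical explicit system. Read ⊢ Δ as Δ^⊥ ⊢ ⊥. Logical rules become left rules, and ν-traces become left μ-traces. Initial sequents and cuts are simulated using the added axioms, preserving context links. Theorem A now applies. For the converse, the cyclic derivations above are also classical derivations.

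In μPA, coding tuples and tags reduces our blocks to its unary fixed points. ∎

## 7. Proof of Theorem B

Let K bound the number of inductive atoms in an antecedent of Π. We apply Lemma 1 with the following slots.

- There are K *atom slots*. Their operator F(X₁) is one application of the productions, so its least fixed point is the tuple of inductive predicates.
- There are K *rank slots*. Their operator is F(X₁) = {n ∈ O : ∀m∈O (m<n → m ∈ X₁)}, with least fixed point O.
- The right operator is constant. Its value is the set of pairs (v,z̄) for which the succedent at v holds. Its label is always ∗.

Add a dummy position, always in F(X₁), for vacant left slots.

For these operators, the proof of Lemma 1 takes place in LJID + T. Indeed, Win(F^{1,G}) is the first-order formula F(G), after which that slot's operator is constant. The only fixed-point principles used are unfolding, induction on O, and simultaneous induction on the productions. The last follows from the LJID rules by treating the classes of mutually dependent predicates in dependency order.

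*Vertices.* A vertex records a vertex v of Π, a total preorder on its ranked antecedent atoms, an injective assignment of all its inductive antecedent atoms to slots of the appropriate kind, and an age order on slots.

Its relation says that the right position is (v,z̄) and that the antecedent holds at z̄. The slot of each unranked atom holds that atom's value. The slot of each ranked atom P(t̄) holds some n ∈ O with Pⁿ(t̄), and these ranks compare as recorded.

*Edges.* An edge consists of a premise and a total preorder on the disjoint union of the old and new ranked atoms. This preorder must extend the old one. It must make each link between ranked atoms non-increasing, and each progressing one strictly decreasing. Its restriction to the new atoms is the preorder of the target vertex.

Replace the links between ranked atoms with *greedy links*. Link each old atom to one largest new atom that is at most as large, if there is one. This link progresses if the inequality is strict. Discard links from unranked to ranked atoms.

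Every old atom now has at most one link. Each new atom with incoming links inherits the oldest slot among their sources. That slot's label is 1 if its link progresses, and "−" otherwise. All other left slots are labelled ∗, made youngest, and used for the remaining atoms or left vacant.

*Condition (L).* At a case rule on an unranked atom, use the production instance supplied by its membership in F(X₁). Its inductive premises lie in X₁ and therefore hold. At a case rule on a ranked atom, use the instance supplied by its rank.

In any premise whose antecedent holds, give each ranked atom the least rank offered by its original links from ranked atoms. If there are no such links, give it any of its ranks. Trichotomy determines an edge.

On that edge, idle slots keep their values, slots labelled 1 move into X₁, and restarted slots hold winning positions. The edge hypothesis therefore gives the succedent of the premise. The ordinary intuitionistic soundness of the inference gives (L).

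*Condition (G).* A progressing trace τ of Π is either always unranked or eventually ranked. In the second case, we claim that some greedy trace progresses infinitely often.

A greedy trace started on τ stays at least as large as τ, so it is infinite. Suppose every such trace is eventually idle. Start one, and wait until it is permanently idle. After the next progress of τ, start a second on τ. This one stays strictly below the first. Repeating the construction gives K+1 atoms of distinct ranks in one antecedent, a contradiction.

In both cases, some trace of the modified links progresses infinitely often. By ageing, it eventually stays in one slot that is never restarted. That slot has infinitely many labels 1, which proves (G).

Assume the antecedent of the endsequent. Choose ranks for its ranked atoms and distinguish their order types. Lemma 1 gives its succedent. ∎

**Recovering the Berardi–Tatsuta theorem.** In the setting of [3], take O = N with its usual order, and let P′ be the stage-number predicate of P. All predicates are ranked by

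$$N^n(x):=Nx\wedge x\le n,\qquad P^n(\bar x):=P'(\bar x,n),\qquad (P')^n(\bar x,v):=P'(\bar x,v)\wedge v<n.$$

Theorem B thus translates every cyclic proof into LJID + HA in the same language. The opposite inclusion is the standard one [3, 6].

## 8. Limits of the results

Even when a cyclic proof uses only inductive definitions, the auxiliary predicate Win(Peb_𝓛) nests least and greatest fixed points. Classically, the greatest ones can be expressed by duality. I do not know whether auxiliary least fixed points alone always suffice intuitionistically. Intuitionistic definitions that are positive but not strictly positive are also outside Theorem A.
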